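\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\hol}{\mathcal O}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Rigid product quotients of Kodaira dimension 0]
{An Elementary Classification of Rigid Product Quotients of Kodaira Dimension 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the three classification theorems of Bauer and
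Gleissner on rigid diagonal actions on products of elliptic curves. It needs no
computer calculation, no triangle groups and none of Bieberbach's theorems. The
main point is that a faithful rigid action of $\ZZ_3^2$ or $\He(3)$ on an
elliptic curve is determined by its linear part. The quotients by the two groups
are told apart by the first homology of the smooth locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact complex manifold $X$ with $H^1(X,\Theta_X)=0$ admits only trivial small
deformations. Many such manifolds arise from quotients by finite groups, see
\cite{Bea83} and \cite{BC18}. We use the following terminology.

\begin{definition}
Let $G$ be a finite group.

1) A compact complex manifold $X$ is \emph{rigid} if $H^1(X,\Theta_X)=0$. A
holomorphic $G$-action on $X$ is \emph{rigid} if $H^1(X,\Theta_X)^G=0$.

2) A \emph{diagonal} action on a product of elliptic curves
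$E_1\times\ldots\times E_n$ is given by $g(z_1,\ldots,z_n)=(gz_1,\ldots,gz_n)$,
where $G$ acts holomorphically and faithfully on each $E_i$.
\end{definition}

Faithfulness on each factor is the standing hypothesis of
\cite[Section 3]{BG21}. Write $\zeta_d=e^{2\pi i/d}$ and
$\mu_d=\langle\zeta_d\rangle\simeq\ZZ_d$. The curve $E=\CC/\ZZ[\zeta_d]$ is the
Fermat elliptic curve for $d=3,6$ and the harmonic one for $d=4$. Put
\[
X_{n,d}:=E^n/\langle\zeta_d\cdot\Id\rangle .
\]
The \emph{exceptional} groups are
\[
\ZZ_3^2,\quad \He(3)=E[3]\rtimes\mu_3\quad(d=3),\qquad
\ZZ_2\times\ZZ_4,\quad E[2]\rtimes\mu_4\quad(d=4).
\]
The Heisenberg group $\He(3)$ is the non abelian group of order $27$ and
exponent $3$.

We give a new proof of the following three results of Bauer and Gleissner
\cite[Theorems 1.4, 1.5 and 1.7]{BG21}.

\begin{theorem}\label{A}
If a rigid diagonal $G$-action on $E_1\times\ldots\times E_n$ is free, then
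$n\geq4$, all the $E_i$ are Fermat elliptic curves, and $G$ is $\ZZ_3^2$ or
$\He(3)$.
\end{theorem}

\begin{theorem}\label{B}
The quotient of $E_1\times\ldots\times E_n$ by a rigid diagonal action of a non
exceptional group is isomorphic to $X_{n,d}$ for some $d\in\{3,4,6\}$.
\end{theorem}

\begin{theorem}\label{C}
1) Up to isomorphism, free rigid diagonal actions give exactly one manifold
$E^4/\ZZ_3^2$ and exactly one manifold $E^4/\He(3)$. The fundamental groups of
these two manifolds are not isomorphic.

2) Up to isomorphism, rigid diagonal actions on $E^3$ give exactly four quotients
$X_1,\ldots,X_4$ by $\ZZ_3^2$ and exactly four quotients $Y_1,\ldots,Y_4$ by
$\He(3)$. All of them are singular, and:
\begin{itemize}
\item[i)] $X_4\simeq Y_4\simeq X_{3,3}$, which is Beauville's Calabi-Yau
threefold;
\item[ii)] $X_3$ and $Y_3$ are Calabi-Yau threefolds with universal cover
$X_{3,3}$, and they have rigid crepant resolutions;
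\item[iii)] $X_2$ is diffeomorphic to $X_3$ and $Y_2$ to $Y_3$, but neither pair
is biholomorphic;
\item[iv)] the eight threefolds fall into exactly five homeomorphism classes.
\end{itemize}
\end{theorem}

Diffeomorphisms are meant in the orbifold sense. A Calabi-Yau threefold is a
projective threefold with canonical singularities, trivial canonical sheaf and
$h^1(\hol)=h^2(\hol)=0$.

The original proof finds the exceptional groups from the normal subgroups of the
Euclidean triangle groups. It then encodes the actions by generating triples and
computes braid group orbits with MAGMA. The quotients are separated by means of
Bieberbach's theorems and real representation theory, and the rigidity of the
resolutions comes from earlier toric calculations. The varieties of
Theorem~\ref{C} reappear in the wider classifications of Demleitner-Gleissner
\cite{DG22} and Gleissner-Kotonski \cite{GK22}, \cite{GK25}, which also use MAGMA
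and Bieberbach's theorems. The fourfold $E^4/\ZZ_3^2$ was studied before in
\cite[Theorem 3.4]{BC18}, and in \cite[Section 5.1]{HL19} it is shown to be
determined by its integral holonomy.

Three short arguments replace the group theoretical machinery.
\begin{enumerate}
\item A translation with a fixed point is trivial. This yields all four
exceptional groups at once (Proposition \ref{exc}).
\item The nonzero $3$-torsion points of the Fermat curve form two orbits under
$\mu_6$, one for $\ZZ_3^2$ and one for $\He(3)$. Hence an action is determined by
its linear part (Proposition \ref{unique}), and it only remains to list triples
and quadruples of vectors in $\FF_3^2$.
\item A commutator calculation separates the quotients by the two groups, in all
dimensions simultaneously (Proposition \ref{homology}).
\end{enumerate}

\begin{rem}
The other ingredients are known, and are proved here for completeness. From
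\cite{BG21} we take the criteria of Lemma \ref{criteria}, the use of $G^{ab}$ to
recover $d$, and the reduction of Theorem \ref{B} to Lemma \ref{scalar}, for
which compare \cite[Corollary 13.3.5]{BL04}. For the threefolds we follow
\cite{BG21} in conjugating one coordinate, in constructing the cover by
$X_{3,3}$, and in using Betti numbers and the smooth locus. That paper also
separates the threefolds by a machine count of the normal subgroups of index
three in the orbifold fundamental group. This is the closest precursor of
Proposition \ref{homology}. Deducing the rigidity of a resolution from
$h^{2,1}=0$ is classical, see \cite{Bea83}, \cite{RY87} and
\cite[Section 2]{GK22}.
\end{rem}

Section 2 contains two lemmas on tori, and Section 3 treats a single curve.
Theorems \ref{A} and \ref{B} are proved in Section 4, and Theorem \ref{C} in
Section 5.

\section{Rigid group actions on complex tori}

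Automorphisms of a complex torus are affine. An automorphism with linear part
$a\cdot\Id$, $a\neq1$, has a finite non empty set of fixed points, because $1-a$
is an isogeny. We identify a translation with its vector. If $g$ is affine with
linear part $M$ and $v$ is a translation, then
\begin{equation}\label{comm}
[g,v]:=gvg^{-1}v^{-1}=(M-\Id)v .
\end{equation}

For a diagonal action on $E_1\times\ldots\times E_n$, let
$\chi_i\colon G\to\CC^*$ be the linear part on $E_i$. We call it the
\emph{character} of the action on $E_i$, and we call $T_i:=\ker\chi_i$ the
\emph{translation group}. By faithfulness, every $g\neq1$ has at most finitely
many fixed points on the product.

\begin{lemma}\label{criteria}
A diagonal action is rigid if and only if $\chi_i\chi_j\neq1$ for all $i,j$,
including $i=j$. It is free if and only if $G=T_1\cup\ldots\cup T_n$.
\end{lemma}

\begin{proof}
The classes $d\bar z_j\otimes\partial/\partial z_i$ form a basis of
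$H^1(\Theta)$, and $G$ acts on them through
$\bar\chi_j^{\,-1}\chi_i=\chi_i\chi_j$. An element $g\neq1$ has a fixed point on
$E_i$ exactly when $g\notin T_i$.
\end{proof}

\begin{lemma}\label{scalar}
Let a finite group $H$ act on an $n$-dimensional complex torus $A$ with linear
parts $\chi(h)\cdot\Id$, where $\chi(H)=\mu_d$ and $d\in\{3,4,6\}$. Then
$A\simeq(\CC/\ZZ[\zeta_d])^n$ and $A/H\simeq X_{n,d}$.
\end{lemma}

\begin{proof}
A $\zeta_d$-stable lattice in $\CC^n$ is a finitely generated torsion free module
over the principal ideal domain $\ZZ[\zeta_d]$, so it is free of rank $n$. A
basis spans $\CC^n$, and in the corresponding coordinates the lattice is
$\ZZ[\zeta_d]^n$. This applies to the lattices of both tori $A$ and $A/\ker\chi$.
On the latter, the generator of $H/\ker\chi$ with linear part $\zeta_d\cdot\Id$
has a fixed point. Taking it as the origin gives $A/H\simeq X_{n,d}$.
\end{proof}

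\section{Rigid actions on a single elliptic curve}\label{curve}

Let $G$ act faithfully and rigidly on an elliptic curve $E$, with character
$\chi$ and translation group $T$, and write $\chi(G)=\mu_d$. We have $d\geq3$
since $\chi^2\neq1$. As $\zeta_d$ preserves a lattice of rank two, it is
quadratic over $\mathbb Q$, so $d\in\{3,4,6\}$. By Lemma \ref{scalar},
$E\simeq\CC/\ZZ[\zeta_d]$. If the origin is placed at a fixed point of an element
with linear part $\zeta_d$, then
\[
G=T\rtimes\mu_d,\qquad T\leq E .
\]
Put $\lambda:=1-\zeta_d$ and let $p:=|\lambda|^2$ be the degree of the isogeny
$\lambda\colon E\to E$. Thus $p=3,2,1$ for $d=3,4,6$ respectively.

\begin{lemma}\label{ab}
We have $G^{ab}\simeq T/[G,G]\times\ZZ_d$, and the order of $T/[G,G]$ divides
$p$. In particular, $d$ and $p$ depend only on the abstract group $G$.
\end{lemma}

\begin{proof}
By \eqref{comm}, $\lambda T$ consists of commutators and
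$G/\lambda T=T/\lambda T\times\mu_d$ is abelian. So $[G,G]=\lambda T$. Since $T$
is finite, $T/\lambda T$ has the same order as $\ker(\lambda|_T)$, and this order
divides $p$. For $d=3,4,6$ the order of $G^{ab}$ therefore lies in $\{3,9\}$,
$\{4,8\}$, $\{6\}$ respectively, and these sets are disjoint.
\end{proof}

\begin{proposition}\label{exc}
If $G$ has faithful rigid actions on elliptic curves $E$ and $E'$ with different
translation groups $T\neq T'$, then $G$ is exceptional.
\end{proposition}

\begin{proof}
Both $T$ and $T'$ have index $d$, so $T\cap T'$ is a proper subgroup of $T$.
Hence $T$ is non trivial and is generated by $T\setminus T'$. An element
$t\in T\setminus T'$ has a fixed point on $E'$, while $t^p\in[G,G]\leq T'$ by
Lemma \ref{ab}. Thus $t^p$ is a translation of $E'$ with a fixed point, and
$t^p=1$.

It follows that $0\neq T\leq E[p]$, so $(d,p)$ is $(3,3)$ or $(4,2)$. If
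$T=E[p]$, then $G=E[p]\rtimes\mu_d$. Otherwise $T\simeq\ZZ_p$, the $p$-group
$\mu_d$ acts trivially on it, and $G\simeq\ZZ_p\times\ZZ_d$.
\end{proof}

\section{Classifying the groups and the non exceptional quotients}

By Lemma \ref{criteria} a rigid diagonal action is rigid on every factor. So
Section \ref{curve} applies to all the $E_i$, with the same $d$ and $p$.

\begin{proof}[Proof of Theorem \ref{A}]
By freeness, $G^{ab}$ is the union of the $n$ proper subgroups $T_i/[G,G]$, whose
orders divide $p$. As $G^{ab}$ has an element of order $d$, we get $d\mid p$.
Hence $d=p=3$, and all the $E_i$ are Fermat curves. A union of proper subgroups
is not cyclic, so $G^{ab}\simeq\ZZ_3^2$. Counting elements gives $9\leq1+2n$,
that is, $n\geq4$. Finally, the $T_i$ are not all equal, so $G$ is exceptional by
Proposition \ref{exc}. Its order is divisible by $3$, which leaves $\ZZ_3^2$ and
$\He(3)$.
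\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{exc} the $\chi_i$ all have the same kernel $T$. The group
$G/T\simeq\ZZ_d$ has just two faithful characters, and they are inverse to each
other. Since $\chi_i\chi_j\neq1$, all the $\chi_i$ coincide. Now apply Lemma
\ref{scalar}.
\end{proof}

\section{The exceptional groups \texorpdfstring{$\ZZ_3^2$ and $\He(3)$}{of odd order}}

From now on $G$ is $\ZZ_3^2$ or $\He(3)$, so $d=3$. We write
\[
\zeta=\zeta_3,\qquad R=\ZZ[\zeta],\qquad \lambda=1-\zeta,\qquad E=\CC/R .
\]
The units of $R$ are $\mu_6$, and $R/\lambda R\simeq\FF_3$. The character group
$V$ of $G$ is a two dimensional $\FF_3$-vector space, written multiplicatively.

\begin{rem}\label{aut}
Let $s,t\in G$ map to a basis of $G^{ab}\simeq\ZZ_3^2$. They generate $G$,
because $G$ is nilpotent. Since $G$ has exponent $3$ and central commutators,
they also satisfy its defining relations
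\[
s^3=t^3=[s,t]=1,\qquad\text{resp.}\qquad s^3=t^3=[s,[s,t]]=[t,[s,t]]=1 .
\]
So $\Aut(G)$ is transitive on such pairs, and $\Aut(G)\to\GL(V)$ is surjective.
\end{rem}

\begin{proposition}\label{unique}
Every $\chi\in V\setminus\{1\}$ is the character of a faithful $G$-action on an
elliptic curve. This action is unique up to $G$-equivariant biholomorphism.
\end{proposition}

\begin{proof}
The subgroup $\ker(\lambda)\times\mu_3$, resp.\ $E[3]\rtimes\mu_3$, of $\Aut(E)$
realizes one non trivial character. Twisting by $\Aut(G)$ realizes all the
others.

For uniqueness, fix generators $s,t$ of $G$ with $\chi(s)=\zeta$ and $\chi(t)=1$.
Given a faithful action with character $\chi$, identify the curve with $E$ so
that $s$ fixes the origin. Then
\[
s(z)=\zeta z,\qquad t(z)=z+u,\qquad u\in E[3]\setminus\{0\}.
\]
The eight points of $E[3]\setminus\{0\}$ form two $\mu_6$-orbits: the two points
$\pm1/\lambda$, which are fixed by $\zeta$, and the six points $\varepsilon/3$
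with $\varepsilon\in\mu_6$, which are not. By \eqref{comm}, $u$ lies in the first
orbit exactly when $G$ is abelian. Multiplying the coordinate $z$ by a unit does
not change $s$, and achieves $u=1/\lambda$ for $G=\ZZ_3^2$ and $u=1/3$ for
$G=\He(3)$.
\end{proof}

\begin{rem}\label{lists}
By Lemma \ref{criteria} and Proposition \ref{unique}, the rigid diagonal
$G$-actions on $E^n$ correspond to the lists $(\chi_1,\ldots,\chi_n)$ in
$V\setminus\{1\}$ in which \emph{any two entries are equal or form a basis of
$V$}. Permuting the list does not change the quotient. By Remark \ref{aut},
neither does applying an element of $\GL(V)$ to all its entries.
\end{rem}

To compare the two groups, let $\Gamma$ be the group of all lifts to $\CC^n$ of
the elements of $G$. Thus $\Gamma/R^n=G$ and $\CC^n/\Gamma=E^n/G$. We regard the
$\chi_i$ also as characters of $\Gamma$.

\begin{proposition}\label{homology}
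For a rigid diagonal action on $E^n$ whose characters are not all equal, we have
\[
|\Gamma^{ab}|\geq3^{n+1}\ \text{ if }G=\ZZ_3^2,\qquad\quad
|\Gamma^{ab}|\leq3^{n}\ \text{ if }G=\He(3).
\]
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma$ and a translation $v\in\Gamma$, the $i$-th coordinate of
$[\gamma,v]$ is $(\chi_i(\gamma)-1)v_i$. It is $0$ if $\chi_i(\gamma)=1$, and a
unit multiple of $\lambda v_i$ otherwise. Since no $\chi_i$ is trivial, this gives
$[\Gamma,R^n]=\lambda R^n$. Hence $Q:=\Gamma/\lambda R^n$ has abelianisation
$\Gamma^{ab}$, and it is a central extension
\[
1\to W\to Q\to G\to1,\qquad W:=R^n/\lambda R^n\simeq\FF_3^n .
\]

\underline{$G=\ZZ_3^2$}: the group $Q$ has order $3^{n+2}$ and is generated by
$W$ and two elements $x,y$ with $[x,y]\in W$. So $Q/\langle[x,y]\rangle$ is
abelian, of order at least $3^{n+1}$.

\underline{$G=\He(3)$}: let $c\in\Gamma$ lift a generator of the center
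$Z(G)=[G,G]$. Then $c$ is a translation, and $c_i\notin R$ for all $i$ by
faithfulness. For every $\gamma\in\Gamma$ the commutator $[\gamma,c]$ is trivial
in $G$, so it lies in $R^n$. By the formula above, its $i$-th coordinate lies in
$\lambda R$ exactly when $\chi_i(\gamma)=1$.

We may assume that $\chi_1,\chi_2$ is a basis of $V$. Choose $\gamma$ and
$\gamma'$ on which $(\chi_1,\chi_2)$ takes the values $(\zeta,1)$ and
$(1,\zeta)$. The first two coordinates show that $[\gamma,c]$ and $[\gamma',c]$
are linearly independent in $W$. So the image of $W$ in $Q^{ab}$ has order at
most $3^{n-2}$. Its index is $|G^{ab}|=9$, which proves the bound.
\end{proof}

\subsection{Free rigid actions on \texorpdfstring{$E^4$}{four curves}}

\begin{proof}[Proof of Theorem \ref{C}, 1)]
The $T_i$ cover $G$ if and only if all four subgroups of order three of $G^{ab}$
occur among their images. So a rigid action on $E^4$ is free exactly when its
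list has one entry on each of the four lines of $V$.

If $\chi,\chi'$ are two entries of such a list, then $\chi/\chi'$ or $\chi'/\chi$
is a third. Hence the list contains $a,b,ab$ for some basis $a,b$ of $V$. The
last entry is $a/b$ or $b/a$. After exchanging $a$ and $b$ if necessary, the list
is a permutation of
\[
(a,\ b,\ ab,\ a/b).
\]
Conversely, this list defines a free rigid action. By Remark \ref{lists} there is
exactly one quotient for each group. Its fundamental group is $\Gamma$, and by
Proposition \ref{homology} the two fundamental groups have abelianisations of
different orders.
\end{proof}

\subsection{Rigid quotients of \texorpdfstring{$E^3$}{three curves}}

Consider a list of length three. If its entries are distinct, they are pairwise
independent and so satisfy a relation
$\chi_1^{\pm1}\chi_2^{\pm1}\chi_3^{\pm1}=1$. Then either their product is
trivial, or one of them is the product of the other two. Including the lists with
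a repeated entry, we obtain four types up to permutation, where $a,b$ is a basis
of $V$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|c|c}
\ZZ_3^2&\He(3)&(\chi_1,\chi_2,\chi_3)&\chi_1\chi_2\chi_3&b_2\\ \hline\hline
X_1&Y_1&(a,\ a,\ b)&\neq1&5\\
X_2&Y_2&(a,\ b,\ ab)&\neq1&3\\
X_3&Y_3&(a,\ b,\ (ab)^{-1})&1&3\\
X_4&Y_4&(a,\ a,\ a)&1&9\\ \hline
\end{array}
\]
By Remark \ref{lists}, each row defines one quotient $X=E^3/G$ for each group,
and there are no others. The last column comes from $H^2(X,\CC)=H^2(E^3,\CC)^G$.
By rigidity, no $dz_i\wedge dz_j$ or $d\bar z_i\wedge d\bar z_j$ with $i\neq j$ is
invariant. The form $dz_i\wedge d\bar z_j$ is invariant exactly when
$\chi_i=\chi_j$.

Let $F\subset E^3$ be the finite set of points with non trivial stabilizer. It is
not empty, by Theorem \ref{A}. Put $X^\circ:=(E^3\setminus F)/G$.

\begin{lemma}\label{smooth}
The threefold $X$ is singular, with smooth locus $X^\circ$. The isomorphism class
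of $\Gamma$ is a topological invariant of $X$.
\end{lemma}

\begin{proof}
The stabilizer of a point of $F$ meets each $T_i$ trivially. So it has order
three and acts freely on the small spheres $S^5$ around the point. Near the image
$x$ of this point, $X$ is a cone over $S^5/\ZZ_3$, and
\[
H_2(X,X\setminus\{x\};\ZZ)\simeq H_1(S^5/\ZZ_3;\ZZ)\simeq\ZZ_3 .
\]
Therefore $X^\circ$ is precisely the set where $X$ is a topological manifold. Its
preimage in $\CC^3$ is the complement of a closed discrete set, hence simply
connected, and $\Gamma$ acts freely on it. Thus $\pi_1(X^\circ)\simeq\Gamma$.
\end{proof}

We shall use Armstrong's theorem \cite{Arm68} in the following form: if a
discrete group of Euclidean motions of $\CC^n$ is generated by elements with
fixed points, then its orbit space is simply connected. The group
$R^3\rtimes\mu_3$ is generated by its elements outside $R^3$, and these have
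fixed points. So $X_{3,3}$ is simply connected.

\begin{proposition}\label{CY}
If $\chi_1\chi_2\chi_3=1$, then $X$ is a Calabi-Yau threefold with universal
cover $X_{3,3}$, and it has a rigid crepant resolution.
\end{proposition}

\begin{proof}
Let $H:=\ker(\chi_1/\chi_2)$, a subgroup of index one or three. Three cube roots
of unity with product $1$ are either all equal or all distinct. So the $\chi_i$
agree on $H$, and by the table they are non trivial there. Lemma \ref{scalar}
gives $E^3/H\simeq X_{3,3}$. For $g\notin H$ the values $\chi_i(g)$ are distinct,
so one of them is $1$ and $g$ has no fixed point. Hence $G/H$ acts freely on
$E^3/H$, and $X_{3,3}\to X$ is the universal cover.

Let $B$ be the blow-up of $E^3$ in $F$ and put $\widehat X:=B/G$, a projective
variety. The stabilizers of the points of $F$ lie in $H$, so they act as
$\mu_3\cdot\Id$ in coordinates centered at these points. In a chart
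$(z_1,z_2,z_3)=(w,wu,wv)$ of $B$, a generator acts by
$(w,u,v)\mapsto(\zeta w,u,v)$. Thus $\widehat X$ is smooth, with local
coordinates $(w^3,u,v)$. The $G$-invariant form
\[
dz_1\wedge dz_2\wedge dz_3=\tfrac13\,d(w^3)\wedge du\wedge dv
\]
trivializes the canonical sheaves of both $X$ and $\widehat X$. So
$\widehat X\to X$ is a crepant resolution, and $X$ has canonical singularities.

An element of $H$ with linear part $\zeta\cdot\Id$ acts on $H^{k,l}(E^3)$ by
pullback as $\zeta^{k-l}$. Hence $H^l(X,\hol_X)=H^{0,l}(E^3)^G=0$ for $l=1,2$,
and $X$ is Calabi-Yau. Blowing up points does not change $H^3$, so also
\[
H^3(\widehat X,\CC)=H^3(E^3,\CC)^G=H^{3,0}(E^3)\oplus H^{0,3}(E^3).
\]
As $h^{3,0}(\widehat X)=1$, this forces $h^{2,1}(\widehat X)=0$. The trivial
canonical bundle gives $\Theta_{\widehat X}\simeq\Omega^2_{\widehat X}$, and
therefore $H^1(\widehat X,\Theta_{\widehat X})=0$.
\end{proof}

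\begin{proof}[Proof of Theorem \ref{C}, 2)]
All eight threefolds are singular by Lemma \ref{smooth}. Statements i) and ii)
follow from Lemma \ref{scalar} and Proposition \ref{CY}.

iii) Conjugate an action with list $(a,b,ab)$ by the diffeomorphism
$(z_1,z_2,z_3)\mapsto(z_1,z_2,\bar z_3)$ of $E^3$. The result is a holomorphic
diagonal action with list $(a,b,(ab)^{-1})$. This gives diffeomorphisms
$X_2\to X_3$ and $Y_2\to Y_3$.

By Hartogs' theorem, the holomorphic $3$-forms on $X^\circ$ are the invariant
constant multiples of $dz_1\wedge dz_2\wedge dz_3$. So a nonzero one exists
exactly when $\chi_1\chi_2\chi_3=1$, and neither pair is biholomorphic. Together
with the values of $b_2$, this shows that the four quotients by each group are
pairwise non isomorphic.

iv) By i) and iii), each of the five sets
\[
\{X_1\},\qquad\{Y_1\},\qquad\{X_2,X_3\},\qquad\{Y_2,Y_3\},\qquad\{X_4,Y_4\}
\]
lies in a single homeomorphism class. Their second Betti numbers are
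$5,5,3,3,9$. By Proposition \ref{homology}, $|\Gamma^{ab}|\geq81$ for $X_1$ and
$X_2$, while $|\Gamma^{ab}|\leq27$ for $Y_1$ and $Y_2$. By Lemma \ref{smooth} the
five classes are distinct.
\end{proof}

\end{document}
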